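\documentclass[10pt]{amsart}

\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\newtheoremstyle{main}{}{}{\itshape}{}{\bfseries}{}{.5em}{#1 \thmnote{#3}.}
\theoremstyle{main}
\newtheorem*{mainthm}{Theorem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\phi}{\varphi}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{ReLU networks of minimal width}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every continuous piecewise linear function on a compact subset of $\R^d$ is computed exactly by a ReLU network of width $d+1$, which is best possible. On all of $\R^d$ the minimal width is $2d$. We also prove that networks of depth $L$ attain the optimal uniform approximation rate $L^{-2/d}$ at width $d+2$ if $d\geq 2$, and the rate $L^{-2/(d+1)}$ at width $d+1$ if $d\geq 3$.
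\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
The functions $\R^d\to\R$ computed by ReLU networks are precisely the continuous piecewise linear ones \cite{ABMM}. One may ask how shallow, or how narrow, a network can be if it is still to compute all of them. The first question was recently answered by Brunck, Hertrich, Rue\ss, Stade and Yehudayoff \cite{BHRSY}: two hidden layers suffice. This paper answers the second.

For approximation the minimal width is known. Hanin and Sellke \cite{HS} proved that networks of width $d+1$ are dense in $C([0,1]^d)$ and that networks of width $d$ are not; see \cite{PYLS} for $L^p$-norms and several outputs. For exact representation on $[0,1]^d$, Hanin \cite{Hanin} showed that width $d+1$ suffices for convex functions and that width $d+3$ suffices in general.

These constructions use $d$ neurons in each layer to carry the input along. At width $d+1$ this leaves a single neuron for the computation, and that is not enough for exact representation, even if $d=1$ (Example \ref{ex:strings}). Our networks therefore use up one input coordinate while they run. They sweep the domain by a sequence of convex hypersurfaces, and each point records only a weighted sum of the distances by which it has been pushed.

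\subsection{Connections to approximation theory}
Let $\omega_f$ be the modulus of continuity of $f\in C([0,1]^d)$. Yarotsky \cite{Yar18} proved that networks of width $2d+10$ and depth $L$ approximate $f$ uniformly with error $O(\omega_f(L^{-2/d}))$. No fixed width gives a better rate, because an architecture that approximates all $1$-Lipschitz functions within $\eps$ needs at least $c_d\,\eps^{-d/2}$ weights \cite{Yar17}.

It is then natural to ask whether the narrowest universal networks are already optimal approximators. Liu and Chen \cite{LC} showed that they are for the $L^p$-norms with $p<\infty$. For the uniform norm they obtained the optimal rate at width $d+11$. At width $d+1$, the construction of \cite{HS} gives the uniform error $O(\omega_f(L^{-1/(d+1)}))$. The difficulty with the uniform norm is that fast rates rely on rounding the input to a grid, and a continuous network must also behave well where the rounding switches.

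\subsection{Results}
Our main result determines the minimal width on compact sets.

\begin{mainthm}[\ref{thm:compact} (Exact representation on compact sets)]
Let $K\subseteq\R^d$ be compact. Every piecewise linear map $\R^d\to\R^m$ is computed on $K$ by a network of width $d+m$. For $K=[0,1]^d$, no width below $\max(d,m)+1$ suffices for all such maps. In particular, the minimal width for real-valued functions is $d+1$.
\end{mainthm}

Without compactness the answer changes.

\begin{mainthm}[\ref{thm:global} (Exact representation on $\R^d$)]
The least $w$ such that every piecewise linear function $\R^d\to\R$ is computed on all of $\R^d$ by a network of width $w$ is $2d$.
\end{mainthm}

We then turn to rates and lower the width $d+11$ to $d+2$.

\begin{mainthm}[\ref{thm:optimal} (Optimal rate at width $d+2$)]
Let $d\geq2$. For every $f\in C([0,1]^d)$ and $L\geq1$ there is a network $F$ of width $d+2$ and depth at most $L$ with $\|f-F\|_\infty\leq C_d\,\omega_f(L^{-2/d})$.
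\end{mainthm}

Finally, we combine the two methods to double the exponent of Hanin and Sellke at the minimal width.

\begin{mainthm}[\ref{thm:minimal} (Rate at width $d+1$)]
Let $d\geq3$. For every $f\in C([0,1]^d)$ and $L\geq1$ there is a network $F$ of width $d+1$ and depth at most $L$ with $\|f-F\|_\infty\leq C_d\,\omega_f(L^{-2/(d+1)})$.
\end{mainthm}

Thus for $d\geq2$ the least width with the optimal uniform rate is $d+1$ or $d+2$. We do not decide between these two values.

\tableofcontents

\section{Preliminaries on narrow networks}

We write $u_+=\max(u,0)$ and let $\sigma$ be the map which applies this function to every coordinate. A \emph{network of width $w$ and depth $L$} is a composition
\[ A_L\circ\sigma\circ A_{L-1}\circ\dots\circ\sigma\circ A_0 \]
with affine maps $A_i$, in which each of the $L$ copies of $\sigma$ acts on a space of dimension at most $w$. These copies are the \emph{layers}, and their coordinates are the \emph{neurons}. There are no skip connections. The composition of two networks of width $w$ again has width $w$, and the depths add, since the two adjacent affine maps merge. In particular, we may append constant coordinates or forget coordinates between two stages of a construction.

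A map $\R^d\to\R^m$ is \emph{piecewise linear} if it is continuous and is affine on each component of the complement of finitely many hyperplanes. This class is closed under sums, compositions, maxima and minima. A convex piecewise linear function is a maximum of finitely many affine functions. Given finitely many piecewise linear functions $\phi_i$, there is a convex piecewise linear function $\Phi$ such that all $\Phi+\phi_i$ are convex. Indeed, one can take a large multiple of $\sum|\ell|$, where $\ell$ runs through equations of all the hyperplanes involved.

For $f\in C([0,1]^d)$ put $\omega_f(\delta)=\sup\{|f(x)-f(x')| : \|x-x'\|_\infty\leq\delta\}$. Subdividing segments shows that $\omega_f(a\delta)\leq\lceil a\rceil\,\omega_f(\delta)$ for $a>0$. The constants $C_d$ and all constants in $O(\cdot)$ depend only on the dimension. The standard basis vectors are denoted by $e_i$.

\begin{ex}\label{ex:strings}
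Suppose that $d$ neurons in each layer carry the input $x\in[0,1]^d$, and that the remaining one computes $y_j=(a_jy_{j-1}+\lambda_j(x))_+$ with $\lambda_j$ affine. If the output $f$ is not affine, take the last $j$ for which the argument is negative somewhere. Then $f$ is an affine function plus a multiple of $y_j$, and $y_j$ vanishes on an open set. Hence some affine piece of $f$ bounds $f$ everywhere from above or everywhere from below. This fails for the linear interpolant of the values $0,0,1,-1,0,0$ at six equidistant points of $[0,1]$.
\end{ex}

\section{Geometric tools}

\subsection{Sweeping and shearing}
A single layer can project onto a half-space in any transversal direction. Repeating this pushes all points onto one side of a convex hypersurface without using an additional neuron.

\begin{lem}[Sweeping]\label{lem:sweep}
Let $v\in\R^w$ and $\Psi=\max(\ell_1,\dots,\ell_r)$, where the $\ell_i\colon\R^w\to\R$ are affine and satisfy $\ell_i(p+v)=\ell_i(p)-1$. On every compact set, the map
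\[ p\mapsto p+\Psi(p)_+\,v \]
is computed by a network of width $w$ and depth $r$.
\end{lem}

\begin{proof}
Let $r=1$. Complete $\ell_1$ to affine coordinates $(a_1,\dots,a_{w-1},\ell_1)$ such that the $a_j$ are constant in direction $v$. After adding constants they are positive on the given compact set. In these coordinates the map is
\[ (a,\ell_1)\mapsto(a,\min(\ell_1,0))=(\sigma(a),-\sigma(-\ell_1)). \]
In general we compose the maps belonging to $\ell_1,\dots,\ell_r$. If the first $i-1$ of them have moved $p$ to $p+bv$, then the next one moves it to $p+bv+(\ell_i(p)-b)_+v=p+\max(b,\ell_i(p))\,v$.
\end{proof}

\begin{lem}[Shearing]\label{lem:shear}
Let $v\in\R^n$ and let $\phi\colon\R^n\to\R$ be a maximum of $r$ affine functions. On every compact set, the map $p\mapsto p+\phi(p)v$ is computed by a network of width $n+1$ and depth $r$.
\end{lem}

\begin{proof}
Append a coordinate $s$ whose value is a constant below the minimum of $\phi$ on the compact set. Lemma \ref{lem:sweep} with $\Psi=\phi(p)-s$ and direction $(0,1)$ produces $(p,\phi(p))$, and an affine map finishes the computation.
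\end{proof}

\subsection{Nested fronts}
The next proposition cuts the domain of a piecewise linear map into a stack of strips, on each of which the vertical derivative is constant. A strip may have thickness zero in places. The ordering of the cells is in the spirit of the topological sweep of an arrangement \cite{EG}.

\begin{prop}[Nested fronts]\label{prop:fronts}
Let $K\subseteq\R^d$ be compact and $f\colon\R^d\to\R^m$ be piecewise linear. There are linear coordinates $(z,t)\in\R^{d-1}\times\R$, piecewise linear functions $\phi_0\leq\dots\leq\phi_r$ of $z$, and $b,c_1,\dots,c_r\in\R^m$ such that all $(z,t)\in K$ satisfy $\phi_0(z)\leq t$ and
\begin{equation}\label{eq:fronts}
f(z,t)=b+\sum_{i=1}^r\big(\phi_i(z)-\max(t,\phi_{i-1}(z))\big)_+\,c_i .
\end{equation}
\end{prop}

Note that the coefficient of $c_i$ is the length of $[\phi_{i-1}(z),\phi_i(z)]\cap[t,\infty)$.

\begin{proof}
Choose the $t$-axis transversal to all hyperplanes in the definition of $f$. Add two horizontal hyperplanes, one below and one above $K$. All of these hyperplanes are graphs of affine functions $\lambda_1,\dots,\lambda_n$ of $z$. For a non-empty proper subset $J\subset\{1,\dots,n\}$ let
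\[ C_J=\Big\{(z,t) : \max_{j\notin J}\lambda_j(z)<t<\min_{j\in J}\lambda_j(z)\Big\}. \]
This set is empty or a component of the complement of the hyperplanes. Hence $\partial f/\partial t$ is a constant $-c_J$ on it, where we put $c_J=0$ if it is empty. The vertical line over $z$ meets $C_J$ in an interval of length
\[ \gamma_J(z)=\Big(\min_{j\in J}\lambda_j(z)-\max_{j\notin J}\lambda_j(z)\Big)_+ . \]

List the subsets as $J_1,\dots,J_q$ in order of non-increasing cardinality. Put $\phi_0=\min_j\lambda_j$ and $\phi_i=\phi_{i-1}+\gamma_{J_i}$. For fixed $z$, the numbers $\lambda_j(z)$ cut the segment between their minimum and their maximum into open intervals. These are exactly the non-empty intersections of the vertical line with the $C_J$, and $|J|$ drops whenever we pass upwards from one interval to the next. Thus the line meets $C_{J_i}$ in $(\phi_{i-1}(z),\phi_i(z))$, and $\phi_q=\max_j\lambda_j$. For $(z,t)\in K$ we have $\phi_0(z)\leq t\leq\phi_q(z)$, and integrating from $t$ to $\phi_q(z)$ gives
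\[ f(z,t)=f(z,\phi_q(z))+\sum_{i=1}^q\big(\phi_i(z)-\max(t,\phi_{i-1}(z))\big)_+\,c_{J_i}. \]

Put $c_i=c_{J_i}$. Choose $b$ such that all coordinates of $\psi(z)=f(z,\phi_q(z))-b$ are non-negative for $(z,t)\in K$. For $1\leq k\leq m$ let $\phi_{q+k}=\phi_{q+k-1}+(\psi_k)_+$ and $c_{q+k}=e_k$. Since $t\leq\phi_q(z)$, these $m$ further strips contribute $\psi(z)$ to the sum in \eqref{eq:fronts}.
\end{proof}

\section{The minimal width for exact representation}

\subsection{Compact domains}
Lemma \ref{lem:sweep} requires convex fronts. The key observation is that a single shear makes all fronts of Proposition \ref{prop:fronts} convex at once and preserves vertical distances. We perform this shear at the very beginning, when the neurons that will hold the output are still free.

\begin{thm}[Exact representation on compact sets]\label{thm:compact}
Let $K\subseteq\R^d$ be compact. Every piecewise linear map $\R^d\to\R^m$ is computed on $K$ by a network of width $d+m$. For $K=[0,1]^d$, no width below $\max(d,m)+1$ suffices for all such maps. In particular, the minimal width for real-valued functions is $d+1$.
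\end{thm}

\begin{proof}
Write the given map $f$ as in Proposition \ref{prop:fronts}. Choose a convex piecewise linear function $\Phi$ of $z$ such that all $\Phi+\phi_i$ are convex. By Lemma \ref{lem:shear}, a network of width $d+1$ maps $(z,t)\in K$ to
\[ (z,s,y)=(z,\;t+\Phi(z),\;b)\in\R^{d-1}\times\R\times\R^m. \]
For $i=1,\dots,r$ we now apply Lemma \ref{lem:sweep} in $\R^{d+m}$ with
\[ \Psi=\Phi(z)+\phi_i(z)-s,\qquad v=(0,1,c_i). \]
We claim that $s=\Phi(z)+\max(t,\phi_i(z))$ after step $i$. For $i=0$ this holds because $\phi_0(z)\leq t$. If it holds for $i-1$, then step $i$ moves the point by $(\phi_i(z)-\max(t,\phi_{i-1}(z)))_+$ times $v$, which proves the claim since $\phi_{i-1}\leq\phi_i$. This step also adds the $i$-th summand of \eqref{eq:fronts} to $y$. At the end we therefore have $y=f(z,t)$.

We turn to the lower bounds. Piecewise linear functions are dense in $C([0,1]^d)$, whereas networks of width $d$ are not \cite{HS}. So width $d$ does not suffice.

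To exclude width $m$, let $\Delta\subseteq\R^m$ be a simplex with vertices $p_0,\dots,p_m$ and with $0$ in its interior. Let $g\colon[0,1]\to\Delta$ be the polygonal path of constant speed through $0,p_0,0,p_1,\dots,0,p_m$. Suppose that a network of width $m$ computes $f(x)=g(x_1)$ on $[0,1]^d$. After adding zero neurons, each layer has exactly $m$ neurons. As $f$ is not affine, there is a last layer in which the input of some neuron is negative somewhere on the cube. If $h$ is the output of this layer, then $f=A\circ h$ with $A\colon\R^m\to\R^m$ affine. The image of $f$ spans $\R^m$ affinely, so $A$ is invertible. The neuron in question thus outputs $\lambda\circ f$ for a non-constant affine function $\lambda$. Since $\lambda(p_i)\geq0$ for all $i$, the function $\lambda$ is positive on the interior of $\Delta$. Hence $\lambda\circ f$ is positive on a dense subset of the cube. But the neuron vanishes on a non-empty open subset, a contradiction.
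\end{proof}

\subsection{The whole space}
On an unbounded domain a neuron can no longer carry a coordinate by means of a large bias, and the first layer becomes the bottleneck. The upper bound below adapts the construction of \cite{Hanin}. The lower bound starts from the antipodal count which is used in \cite{PKLDH} for injective layers.

\begin{thm}[Exact representation on $\R^d$]\label{thm:global}
The least $w$ such that every piecewise linear function $\R^d\to\R$ is computed on all of $\R^d$ by a network of width $w$ is $2d$.
\end{thm}

\begin{proof}
\emph{Upper bound for $d\geq2$.} Write $f=g-h$ with $g,h$ convex and piecewise linear. After adding a large multiple of $1+\|x\|_1$ to both, we have $g,h\geq\|x\|_1$. A first layer with the $2d$ neurons $(\pm x_i)_+$ yields the state $(x,a,b)$ with $a=b=\|x\|_1$. Whenever $b\geq\|x\|_1$ and $\lambda$ is affine, the $d+2$ neurons
\[ (x_1+b)_+,\ \dots,\ (x_d+b)_+,\qquad b_+,\qquad (a-\lambda(x))_+ \]
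determine $(x,\max(a,\lambda(x)),b)$ affinely. Letting $\lambda$ run through the pieces of $g$, we reach $a=g(x)$. Exchanging the roles of $a$ and $b$, we then reach $b=h(x)$. The output is $a-b$, and the width is $\max(2d,d+2)=2d$.

\smallskip
\emph{Upper bound for $d=1$.} Let $t_1<\dots<t_k$ include all breakpoints of $f$, and let $\alpha_0,\dots,\alpha_k$ be the slopes on the resulting intervals from left to right. Replacing $f$ by $-f$ if necessary, assume that $\alpha_0\leq0$. Choose $B\geq\max_j|\alpha_j|$ and put
\[ u_j=(t-t_j)_+,\qquad y_j=f(\min(t,t_j))+B\,(t-t_k)_+ . \]
The first layer yields $u_1$ and $p=-\alpha_0(t_1-t)_+$. With $q=B(u_1-t_k+t_1)$ we have $y_1=f(t_1)+q+(p-q)_+$, so a second layer of width $2$ yields $(u_1,y_1)$. By the choice of $B$ and the sign of $\alpha_0$, the function $y_j+\alpha_ju_j$ is bounded below on $\R$. One neuron with a large bias can therefore carry it, while the other one computes $u_{j+1}=(u_j-t_{j+1}+t_j)_+$. Since $y_{j+1}=y_j+\alpha_ju_j-\alpha_ju_{j+1}$, this takes us from $(u_j,y_j)$ to $(u_{j+1},y_{j+1})$. Finally, $f=y_k+(\alpha_k-B)u_k$.

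\smallskip
\emph{Lower bound.} Choose $\delta>0$ so small that for a unit vector $v$ the band $\{u\in S^{d-1}:|\langle u,v\rangle|\leq\delta\}$ has normalized measure less than $4^{-d}$. Let $P\subseteq S^{d-1}$ be a finite $\delta$-net and put $f(x)=\max_{p\in P}\langle p,x\rangle$. This function is not affine. Suppose that it is computed by a network of width $2d-1$, and let $a_1,\dots,a_n$ be the non-zero weight vectors of its first layer.

For $u\in S^{d-1}$ orthogonal to none of them, put $I(u)=\{i:\langle a_i,u\rangle>0\}$. Since $|I(u)|+|I(-u)|\leq2d-1$, the set $U$ of those $u$ with $|I(u)|\leq d-1$ has measure at least $1/2$. For each index set $I$ of size at most $d-1$, fix a unit vector $v_I$ orthogonal to all $a_i$ with $i\in I$.

Let $u\in U$ and $v=v_{I(u)}$. For large $R$ and small $|\eta|$, the first layer has the same output at $Ru$ and at $Ru+\eta v$. If $p\in P$ maximizes $\langle p,u\rangle$, then
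\[ f(Ru)=f(Ru+\eta v)\geq f(Ru)+\eta\langle p,v\rangle \]
for both signs of $\eta$, so $\langle p,v\rangle=0$. As $p$ is a point of $P$ nearest to $u$, we get $|\langle u,v\rangle|\leq\delta$. Thus $U$ is covered by at most $2^{2d-1}$ bands, whose total measure is less than $1/2$. This is a contradiction.
\end{proof}

\section{Approximation rates}

Both rates come from reading many bits out of a single weight, a technique that goes back to \cite{BMM} and underlies \cite{Yar18, LC}. We have no neurons to spare for this, so we do it inside the input coordinates by homeomorphisms which are undone afterwards. The idea of computing and uncomputing in occupied registers is borrowed from \cite{Bennett, BC}.

\subsection{Programs}
Let $n\geq2$ and let $\rho(u)=u_+-(u-1)_+$ be the unit ramp.

\begin{defin}
An \emph{instruction} is a self-map of $\R^n\times\R$, with coordinates $(z,y)$, which adds $c\,\rho(az_j+b)$ to one coordinate other than $z_j$, where $a,b,c\in\R$. A \emph{program of length $T$} is a sequence of $T$ instructions. We also use this word for their composition.
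\end{defin}

The coordinate $y$ is never read. An instruction is inverted by changing the sign of $c$, so a program is a bijection whose inverse is a program of the same length. Conjugation by translations and dilations of $\R^n$ takes instructions to instructions. By two applications of Lemma \ref{lem:shear} per instruction, a program of length $T$ is computed on any compact set by a network of width $n+2$ and depth $4T$.

\begin{prop}[Table lookup]\label{prop:lookup}
Let $I$ be a closed interval of length less than $1$, and put $Q_k=I^n+k$ for $k\in\Z^n$. Let $N\geq1$ and $S\subseteq\{0,\dots,N\}^n$. For every sufficiently large integer $P$ there is a program $R$ of length $O(N^{n/2})$, none of whose instructions changes $y$, such that for all $k\in\{0,\dots,N\}^n$:
\begin{enumerate}
\item if $k\in S$, then $R(z)=z+Pe_2$ on $Q_k$;
\item if $k\notin S$, then $R(z)=z$ on $Q_k$ and on $Q_k+Pe_2$.
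\end{enumerate}
\end{prop}

\begin{proof}
Let $G\colon\Z\to\Z$ have at most $V$ jumps, i.e., places with $G(u)\neq G(u-1)$, and let $i\neq j$. Then $V+1$ instructions suffice to translate every cube $Q_k$ by $G(k_j)e_i$. We use one constant, and for each jump one ramp which rises in the gap between $I+u-1$ and $I+u$. We may therefore regard the coordinates of $k$ as integer \emph{registers}, and add a function of one register to another register. A function that is only prescribed at $V$ integers can be taken to have at most $V$ jumps.

Choose an integer $q=O(\sqrt N)$ with $q^2>N$ and put $M=q^n$. We start with $k\in\{0,\dots,N\}^n$ in the registers.

\smallskip
\emph{Step 1: Packing.} For $j\geq3$ write $k_j=k_j'+qk_j''$ with $0\leq k_j',k_j''<q$. With $O(N)$ instructions we change the first two registers to
\[ a=k_1+\sum_{j\geq3}q^{j-1}k_j',\qquad b=k_2+\sum_{j\geq3}q^{j-1}k_j''. \]
These numbers lie in $\{0,\dots,M-1\}$ and determine $k$. Let $\beta\colon\{0,\dots,M-1\}^2\to\{0,1\}$ be the indicator function of the pairs which arise from $S$.

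\smallskip
\emph{Step 2: Loading.} Add $Ma$ to the second register. Now $a$ is the integer part of the quotient of that register by $M$, so we can add $2\cdot4^a-a$ to the first register. The first register then equals $2\cdot4^a$. It takes only $M$ values and determines $a$, so we can subtract $Ma$ from the second register again. Finally, add the function $\sum_{j<M}\beta(j,b)4^j$ of $b$ to the first register. Each of these four operations needs $O(M)$ instructions.

The first register now has base $4$ digits $x_0,\dots,x_{M-1}$ with $x_a=\beta(a,b)+2$ and $x_j=\beta(j,b)$ for $j\neq a$. Thus $k\in S$ if and only if some digit equals $3$.

\smallskip
\emph{Step 3: Scanning.} We run through $j=M-1,\dots,0$. Before stage $j$, the second register lies in $[0,B)$ with $B=4^{M-1-j}M$. The first register is negative if a digit $3$ has been met, and equals $\sum_{i\leq j}x_i4^i$ otherwise. Put $x=0$ in the first case and $x=x_j$ in the second.

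The number $x$ is a function of the first register with three jumps, and we add $Bx$ to the second register. Now $x$ is also a function of the second register with three jumps. We subtract $x4^j$ from the first register if $x\leq2$, and $4^{j+1}$ if $x=3$. This takes $O(1)$ instructions and establishes the description for the next stage. At the end, the first register is negative if and only if $k\in S$.

\smallskip
\emph{Step 4: Uncomputing.} Let $P$ be so large that the second register stays in $[0,P)$ throughout Steps 1--3. Replace each function $G$ that reads this register by one which equals $G(u)$ on $[0,P)$ and $G(u-P)$ on $[P,2P)$. This turns $V$ jumps into at most $2V+1$. The resulting program $H$ has length $O(M)$, acts on $Q_k$ as before, and satisfies
\[ H(z+Pe_2)=H(z)+Pe_2\qquad\text{for }z\in Q_k. \]
Let $E$ be the program that adds $P$ to the second register if the first one is negative. Then $R=H^{-1}\circ E\circ H$ has the required properties.
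\end{proof}

\subsection{Width $d+2$}
The hyperplanes $z_i\in\Z$ and $z_i-z_j\in\Z$ cut $\R^n$ into the simplices of the Freudenthal triangulation. It is refined by its own dilation by $1/2$. Its nodal basis function at the origin is $\Lambda=\Lambda_n$, where
\[ \Lambda_j(z)=\text{length of }\ [0,1]\cap[z_1,z_1+1]\cap\dots\cap[z_j,z_j+1]. \]
The support of $\Lambda$ lies in $[-1,1]^n$.

\begin{lem}[Arrays of hat functions]\label{lem:hats}
Let $\Gamma=\Gamma_1\times\dots\times\Gamma_n$ be a translate of $4\cdot\{0,\dots,N\}^n$, where $N\geq1$. Any multiple of $\sum_{k\in\Gamma}\Lambda(z-k)$ can be added to $y$, for all $z\in\R^n$ and leaving $z$ unchanged, by a program of length $O(N)$.
\end{lem}

\begin{proof}
Call a function of $z_1,\dots,z_j$ \emph{cheap} if a program of length $O(N)$ can add any multiple of it to any one of $z_{j+1},\dots,z_n,y$, leaving all other coordinates unchanged. Constants are cheap, and so are sums of boundedly many cheap functions. If $g(z_1,\dots,z_{j-1})$ is cheap and $G\colon\R\to\R$ is a sum of $O(N)$ functions $c\,\rho(au+b)$, then $G(z_j-g)$ is cheap: we subtract $g$ from $z_j$, add the desired multiple of $G(z_j)$ to the target, and restore $z_j$.

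Let $G_j(u)=\sum_{k\in\Gamma_j}\rho(k-u)$. Let $\kappa_j$ be a compactly supported piecewise linear function with $O(N)$ pieces that equals $(u-k)_+$ on $[k-2,k+1]$ for each $k\in\Gamma_j$. Starting from $\alpha_0=0$ and $h_0=1$, we obtain cheap functions
\begin{align*}
\alpha_j&=\alpha_{j-1}+\kappa_j(z_j-\alpha_{j-1}),\\
h_j&=G_j(z_j-\alpha_{j-1}-h_{j-1})-G_j(z_j-\alpha_{j-1}).
\end{align*}
By induction, $\alpha_j=\max(0,z_1-k_1,\dots,z_j-k_j)$ on the cube $k+[-1,1]^j$ for each $k\in\Gamma_1\times\dots\times\Gamma_j$. We claim that $h_j$ is the sum of $\Lambda_j(z-k)$ over these $k$, and again argue by induction. Where $h_{j-1}=0$, both sides vanish. Elsewhere exactly one summand of $h_{j-1}$ is positive, and the interval defining it is $[\alpha_{j-1},\alpha_{j-1}+h_{j-1}]$. The claim follows because the length of $[p,p']\cap[u,u+1]$ is $\rho(p'-u)-\rho(p-u)$ for $p\leq p'$.
\end{proof}

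\begin{thm}[Optimal rate at width $d+2$]\label{thm:optimal}
Let $d\geq2$. For every $f\in C([0,1]^d)$ and $L\geq1$ there is a network $F$ of width $d+2$ and depth at most $L$ with $\|f-F\|_\infty\leq C_d\,\omega_f(L^{-2/d})$.
\end{thm}

\begin{proof}
We use programs with $n=d$.

\smallskip
\emph{Claim:} For $S\subseteq\{0,\dots,N\}^d$ and $c\in\R$, some program of length $O(N^{d/2})$ adds $c\sum_{k\in S}\Lambda(z-k)$ to $y$ and leaves $z$ unchanged, for all $z\in[0,N]^d$.

\smallskip
Splitting $S$ into residue classes modulo $4$, we may assume that $S\subseteq\Gamma$ for a set $\Gamma$ as in Lemma \ref{lem:hats}. After a translation and a dilation, Proposition \ref{prop:lookup} applies to the cubes $k+[-1,1]^d$ with $k\in\Gamma$. Let $R$ be the resulting program and $p$ its translation vector. We take $p$ so long that none of the cubes $k+p+[-1,1]^d$ meets $[0,N]^d$.

Since $R$ is a bijection, the preimage of $k+p+[-1,1]^d$ is exactly $k+[-1,1]^d$ if $k\in S$, and is that cube itself otherwise. Hence all $z\in[0,N]^d$, including those between the cubes, satisfy
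\[ \sum_{k\in\Gamma}\Lambda(R(z)-k-p)=\sum_{k\in S}\Lambda(z-k). \]
We run $R$, then the program of Lemma \ref{lem:hats} for $\Gamma+p$, and then $R^{-1}$. As $N\leq N^{d/2}$, the claim follows.

\smallskip
We may assume that $f$ is not constant, so that $\eps_i=\omega_f(2^{-i})>0$. We construct functions $F_i$ that are affine on the simplices of the Freudenthal triangulation of $[0,1]^d$ with mesh $2^{-i}$ and satisfy $|f-F_i|\leq\eps_i$ at its vertices. This implies
\[ \|f-F_i\|_\infty\leq2\eps_i\leq4\eps_{i+1}. \]
Start with $F_0=f(0)$. Given $F_i$, we round $f-F_i$ at the vertices of the next triangulation to multiples of $\eps_{i+1}$ and obtain
\[ F_{i+1}(x)=F_i(x)+\eps_{i+1}\sum_k v_k\,\Lambda(2^{i+1}x-k),\qquad v_k\in\{-4,\dots,4\}. \]
We apply the claim once for each value of $v_k$ and conjugate by a dilation. This shows that $F_{i+1}-F_i$ can be added to $y$ by $O(2^{id/2})$ instructions. Summing the geometric series, we see that $F_i$ is computed by a network of width $d+2$ and depth $O(2^{id/2})$. It remains to take $i$ as large as this depth bound allows.
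\end{proof}

\subsection{Width $d+1$}
A program on $n$ coordinates occupies $n+2$ neurons. By sweeping, we can accommodate one more input at the same width. It specifies the moment from which the additions to $y$ are counted.

\begin{prop}[Joining a running program]\label{prop:join}
Let $Z\subseteq\R^n$ be compact and consider a program of length $T$. Let $Y_k(z)$ be the total amount that its instructions $k+1,\dots,T$ add to $y$ when the whole program is run from $z$. There is a network $Y(z,\tau)$ of width $n+2$ and depth $O(T)$ whose value lies between $Y_{k-1}(z)$ and $Y_k(z)$ whenever $z\in Z$, $1\leq k\leq T$ and $k-1\leq\tau\leq k$.
\end{prop}

\begin{proof}
Let $z=z^0,z^1,\dots,z^T$ be the successive positions in $\R^n$. Let $Z'$ be the compact union of all segments $[z^{j-1},z^j]$ with $z\in Z$. Instruction $j$ adds $\rho(\lambda_j(z))$ times a fixed vector, where $\lambda_j$ is affine. For a small $\eta>0$ the convex functions
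\[ \psi_j^-=j-1+\eta\,(\lambda_j-1)_+,\qquad \psi_j^+=j-1+\eta\,(\lambda_j)_+ \]
satisfy
\begin{equation}\label{eq:nested}
j-1\leq\psi_j^-\leq\psi_j^+\leq j\qquad\text{on }Z'.
\end{equation}
The instruction adds $(\psi_j^+-\psi_j^-)(z)$ times a vector $(v_j,c_j)\in\R^n\times\R$, and $\lambda_j$ is constant in direction $v_j$. Put $\gamma_j=(\psi_j^+-\psi_j^-)(z^{j-1})$, so that $Y_k=\sum_{j>k}c_j\gamma_j$. We describe the network in two stages and follow an input with $k-1\leq\tau\leq k$.

The first stage applies, for $j=1,\dots,T$, the map
\[ (z,\tau)\mapsto\Big(z+\big[(\tau-\psi_j^-(z))_+-(\tau-\psi_j^+(z))_+\big]v_j,\ \tau\Big). \]
Since $(\tau-\psi)_+=\max(\tau,\psi)-\psi$, the bracket is a signed sum of four convex functions. Each has at most three pieces and is constant in direction $v_j$. By Lemma \ref{lem:shear} the stage has width $n+2$ and depth $O(T)$. By \eqref{eq:nested} the bracket equals $\gamma_j$ for $j<k$, some $\mu\in[0,\gamma_k]$ for $j=k$, and zero for $j>k$. The stage thus ends at $z^{k-1}+\mu v_k\in Z'$.

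The second stage works with coordinates $(z,s,y)\in\R^{n+2}$ and starts from $s=\tau$ and $y=0$. For $j=1,\dots,T$ it applies Lemma \ref{lem:sweep} twice: first with $\Psi=\psi_j^-(z)-s$ in direction $(0,1,0)$, and then with $\Psi=\psi_j^+(z)-s$ in direction $(v_j,1,c_j)$.

For $j<k$ nothing moves, by \eqref{eq:nested}. For $j=k$ the second sweep moves the point by
\[ \big(\psi_k^+-\max(\tau,\psi_k^-)\big)_+=\gamma_k-\mu \]
times $(v_k,1,c_k)$. Afterwards the first component is $z^k$, and $s\leq k$. For $j>k$ the first sweep therefore sets $s=\psi_j^-(z^{j-1})$, and the second one carries out instruction $j$ in full and leaves $s\leq j$. The final value of $y$ is $Y_k+c_k(\gamma_k-\mu)$, which lies between $Y_k$ and $Y_{k-1}$.
\end{proof}

We apply this to a program that adds the increments of $f$ in the last variable, one slice at a time. As in Kolmogorov's superposition theorem \cite{Kol}, we use shifted grids with disjoint gaps. Each point then lies in a gap for only boundedly many slices.

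\begin{thm}[Rate at width $d+1$]\label{thm:minimal}
Let $d\geq3$. For every $f\in C([0,1]^d)$ and $L\geq1$ there is a network $F$ of width $d+1$ and depth at most $L$ with $\|f-F\|_\infty\leq C_d\,\omega_f(L^{-2/(d+1)})$.
\end{thm}

\begin{proof}
Assume that $f$ is not constant. Put $n=d-1$, fix $N\geq1$, and let $\eps=\omega_f(2/N)$. It suffices to achieve the error $3d\,\eps$ with depth $O(N^{(d+1)/2})$.

Extend $f$ to $[0,1]^n\times[0,2]$ by
\[ f(x,t)=f\big(\min(1,2-t)\,x,\ \min(t,1)\big). \]
The inner map is $2$-Lipschitz for the maximum norm, so the values at points of distance at most $1/N$ differ by at most $\eps$. For $k\in\{0,\dots,N\}^n$ and $0\leq i\leq2N$ put $\nu(k,i)=\lfloor f(k/N,i/N)/\eps\rfloor$. These integers differ by at most $1$ at arguments of distance $1$, and $\nu(k,2N)=\nu_0$ is independent of $k$. For $i\geq1$ let
\[ \delta_i(k)=\nu(k,i-1)-\nu(k,i)\in\{-1,0,1\}. \]

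The program consists of rounds $i=1,\dots,2N$. Round $i$ uses the interval
\[ I_i=\Big[\frac{i}{2N}-1,\ \frac{i-1}{2N}\Big]. \]
For each sign it runs the program $R$ of Proposition \ref{prop:lookup} for $S=\{k:\delta_i(k)=\pm1\}$ and some $P\geq N+3$, then adds $\pm\eps\,\rho(z_2-N-1)$ to $y$, and then runs $R^{-1}$. So the round restores $z$ and adds to $y$ an amount $D_i(z)$ with
\[ |D_i(z)|\leq\eps\ \text{ for all }z,\qquad D_i(z)=\eps\,\delta_i(k)\ \text{ for }z\in I_i^n+k. \]
We pad all rounds with trivial instructions to a common length $T_0=O(N^{n/2})$. Let $Y$ be the network of Proposition \ref{prop:join} for $Z=[0,N]^n$, and put
\[ F(x,t)=\eps\nu_0+Y(Nx,\ NT_0t). \]
This network has width $d+1$ and depth $O(NT_0)=O(N^{(d+1)/2})$.

Fix $(x,t)\in[0,1]^d$, and write $z=Nx$ and $j=\max(1,\lceil Nt\rceil)$. The time $NT_0t$ belongs to round $j$. Every final segment of that round adds at most $\eps$ in absolute value, so
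\begin{equation}\label{eq:tail}
\Big|F(x,t)-\eps\nu_0-\sum_{i>j}D_i(z)\Big|\leq\eps.
\end{equation}

Define $k^i\in\{0,\dots,N\}^n$ by rounding each coordinate of $z$ up if its fractional part is at least $i/2N$, and down otherwise. Then $z\in I_i^n+k^i$ unless some fractional part lies strictly between $(i-1)/2N$ and $i/2N$. This happens in at most $n$ rounds. Replacing $D_i(z)$ by $\eps\,\delta_i(k^i)$ in \eqref{eq:tail} therefore costs at most $2n\eps$. Next,
\[ \nu_0+\sum_{i=j+1}^{2N}\delta_i(k^i)=\nu(k^{j+1},j)+\sum_{i=j+1}^{2N-1}\big(\nu(k^{i+1},i)-\nu(k^i,i)\big). \]
Each coordinate of $k^i$ changes at most once as $i$ grows, so the last sum has absolute value at most $n$. Finally, $|\eps\,\nu(k^{j+1},j)-f(x,t)|\leq2\eps$. Altogether
\[ |F(x,t)-f(x,t)|\leq(1+2n+n+2)\,\eps=3d\,\eps. \qedhere \]
\end{proof}

\begin{rmk}
The loss compared with Theorem \ref{thm:optimal} comes from splitting $N^d$ increments into $O(N)$ tables, each of which costs the square root of its size. We do not know whether this loss can be avoided at width $d+1$. The restrictions on $d$ in both theorems arise because Proposition \ref{prop:lookup} needs two registers.
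\end{rmk}

\end{document}
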